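# A characterisation of sequential elements and degrees of parallelism in Scott's two-point models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the hierarchy of monotone functions over the two-point lattice, we show that λ-definability coincides with invariance under logical relations indexed by Boolean algebras with a distinguished element. Definability and relative definability are therefore decidable. We then determine the degrees of parallelism of unary PCF at all types: they correspond to the finitely axiomatisable classes of Boolean algebras that are closed under one explicit operation. This solves the sequentialisation problem for the finite elements of $D_\infty$ and of the lazy model. With one additional sequential instruction, it also solves it for all elements of $D_\infty$.

## 1. Introduction

**Sequentialisation.** Continuous models contain elements, such as parallel disjunction, that no sequential program denotes. The problem of recognising the elements that are denotations goes back to Scott [17] and Plotkin [13].

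Geoffroy [4] raised this problem for $D_\infty$, viewed as a model of the $\lambda_c$-calculus. From his completeness theorem for classical realizability, he derived a criterion for a finite element to lie *below* a denotation: a certain sentence must hold in all non-trivial Boolean algebras. The question of being *equal* to a denotation was left open, as was the extension of the method to models that are not based on continuations.

**Definability in finite models.** Most known results about exact definability are negative. It is undecidable in full type hierarchies over finite sets (Loader [10]), even over two points (Joly [5]), and in finite monotone models in general (Salvati, Manzonetto, Gehrke and Barendregt [14]). It is also undecidable in Scott's model of finitary PCF (Loader [11]).

The positive results concern observational quotients. Padovani [12] showed that the minimal model is effectively presentable. Loader [9] and Schmidt-Schauß [16] did the same for the fully abstract model of unary PCF, and Laird [7, 8] gave order-theoretic descriptions of both. These quotients ignore the behaviour of a term on non-sequential arguments, so they do not tell which elements of Scott's model are definable.

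**Degrees of parallelism.** Following Sazonov [15], non-sequential elements are compared by asking which can be programmed from which. Bucciarelli, Leperchey and Padovani [3] proved that the resulting poset is non-trivial for unary PCF. To our knowledge, neither its structure nor the decidability of its order has been determined.

**Contribution.** We attach a logical relation to each Stone space whose points are continuously marked as positive or negative, and prove the following.

- In the monotone hierarchy over $\{\bot<\top\}$, an element is definable from given constants if and only if it is preserved by every such relation that preserves the constants. For finitely many constants, this is decidable.
- The degrees of parallelism of unary PCF correspond bijectively to the finitely axiomatisable classes of Stone spaces that are closed under *substitution*. Arbitrary extensions of unary PCF correspond to the axiomatisable classes with the same closure property.
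- It is decidable whether a finite element of $D_\infty$ is the denotation of a $\lambda_c$-term. After adding an instruction that builds constant infinite stacks, the denotations are exactly the computable elements whose finite projections pass this test.
- Decidability and the classification of degrees also hold for the compact elements of the lazy model, over the λ-calculus with convergence testing.

The link with Boolean algebras is due to Geoffroy, whose setting corresponds to spaces with only positive points. Negative points let us express upper bounds as well. Invariance as a test for definability is Plotkin's idea [13], and for finite spaces our relations are close to Sieber's [18]. The completeness proof combines a Henkin construction with the growing index sets of Jung and Tiuryn [6]. Definable retractions and the symmetry between $\bot$ and $\top$ are used much as in Laird's work [8].

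**Outline.** Section 2 fixes the notation and states the two main theorems. Sections 3 and 4 prove the first, and Sections 5 and 6 prove the second. Sections 7 and 8 apply them to untyped models.

## 2. Conventions and reminders about definability

### 2.1. The monotone hierarchy

Simple types are built from one atom $o$, so each has the form $\sigma_1\to\dots\to\sigma_k\to o$. Let $O_o=O=\{\bot<\top\}$, and let $O_{\sigma\to\tau}$ be the set of monotone maps from $O_\sigma$ to $O_\tau$, ordered pointwise. Each $O_\sigma$ is a finite lattice. An *element* is a member of some $O_\sigma$, given with its type.

An element is *definable from* a set $C$ of elements if it equals $t\,c_1\dots c_n$, where $t$ is the denotation of a closed, pure, simply typed term and each $c_i$ is in $C$. Equivalently, it is obtained by application from $C$ and the typed combinators $\mathbf K$ and $\mathbf S$.

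*Unary PCF* is given by the constants $U=\{\bot,\top,\wedge\}$, where $\wedge$ has type $o\to o\to o$. An *extension* of unary PCF is a set of elements that includes $U$ and contains everything definable from it.

We write $a\preceq b$ if $a$ is definable from $U\cup\{b\}$. The equivalence classes of this preorder are the *degrees of parallelism*.

### 2.2. Stone spaces

A Stone space is a compact, Hausdorff, totally disconnected space, possibly empty. For such a space $X$, let $O_\sigma^X$ be the set of continuous maps from $X$ to the discrete set $O_\sigma$. These maps are applied to one another pointwise, and elements are identified with constant maps.

The set $O^X$ is the Boolean algebra of clopen subsets of $X$. By Stone's theorem, every Boolean algebra has this form. We also use Tarski's theorem that the first-order theory of Boolean algebras is decidable [20].

A class $\mathcal K$ of non-empty Stone spaces is *axiomatisable* if there is a first-order theory such that $Y\in\mathcal K$ exactly when $O^Y$ satisfies it. It is *finitely axiomatisable* if one sentence suffices.

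**Definition 1.** The class $\mathcal K$ is *closed under substitution* if it contains the one-point space and satisfies the following condition. Whenever $Y\in\mathcal K$ is partitioned into possibly empty clopen sets $Y_1,\dots,Y_n$, and $Z_1,\dots,Z_n\in\mathcal K$, we have
$$(Y_1\times Z_1)\sqcup\dots\sqcup(Y_n\times Z_n)\in\mathcal K .$$

### 2.3. Signed spaces

**Definition 2.** A *signed space* is a pair $(X,p)$, where $X$ is a Stone space and $p\in O^X$. A point is *positive* if $p$ sends it to $\top$, and *negative* otherwise. We define $R_\sigma\subseteq O_\sigma^X$ by
$$R_o=O^X\setminus\{p\},\qquad R_{\sigma\to\tau}=\{f;\ fg\in R_\tau\text{ for all }g\in R_\sigma\}.$$
The signed space *preserves* $a\in O_\sigma$ if the constant map $a$ belongs to $R_\sigma$.

For $\sigma=\sigma_1\to\dots\to\sigma_k\to o$, the definition unfolds to
$$f\notin R_\sigma\iff f\,g_1\dots g_k=p\ \text{ for some }g_1\in R_{\sigma_1},\dots,g_k\in R_{\sigma_k}.\tag{1}$$

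Given a non-empty Stone space $Y$, let $Y^+$ be the signed space $Y\sqcup\{*\}$ whose only negative point is $*$. The *spectrum* $\mathrm{Sp}(C)$ of a set $C$ of elements is the class of non-empty $Y$ such that $Y^+$ preserves every member of $C$.

We can now state the main results.

**Theorem 3.** *Let $C$ be a set of elements and $a$ an element. The following are equivalent:*

- *$a$ is definable from $C$;*
- *every signed space that preserves all members of $C$ preserves $a$.*

*There is an algorithm that decides these conditions, given $a$ and a finite set $C$.*

**Theorem 4.** *The map $\mathrm{Sp}$ is an inclusion-reversing isomorphism from the extensions of unary PCF onto the axiomatisable classes closed under substitution.*

*Moreover, $a\preceq b$ if and only if $\mathrm{Sp}(b)\subseteq\mathrm{Sp}(a)$. The spectra of single elements are exactly the finitely axiomatisable classes closed under substitution.*

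In Theorem 3, the first condition implies the second. Indeed, by Definition 2, every signed space preserves $\mathbf K$ and $\mathbf S$, and the elements it preserves are closed under application. We turn to the converse.

## 3. Constructing the signed space

Fix $C$ and an element $a$ that is not definable from it. We will obtain a signed space that preserves $C$ but not $a$ as a limit of finite unsolvable problems.

### 3.1. Interpolation problems

A *problem* is a triple $Q=(W,p,\Gamma)$, where $W$ is a finite set, $p:W\to O$, and $\Gamma=(g_1,\dots,g_n)$ is a list of typed maps $g_i:W\to O_{\tau_i}$. A *solution* is an element $e$, definable from $C$, such that
$$e\,(g_1(w))\dots(g_n(w))=p(w)\quad\text{for all }w\in W.$$
We abbreviate the left-hand side to $e\,\Gamma(w)$.

Let $f:W\to O_\sigma$, with $\sigma=\sigma_1\to\dots\to\sigma_k\to o$. We form two new problems.

- The problem $Q+f$ is obtained by appending $f$ to $\Gamma$.
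- The problem $Q-f$ has underlying set
$$W'=\{(w,b_1,\dots,b_k)\in W\times O_{\sigma_1}\times\dots\times O_{\sigma_k};\ f(w)\,b_1\dots b_k=p(w)\}.$$
The map $p$ and the members of $\Gamma$ are composed with the projection $W'\to W$. The other $k$ projections are appended to the list.

**Lemma 5.** *If $Q+f$ and $Q-f$ have solutions, then so does $Q$.*

*Proof.* Let $e_+$ and $e_-$ be such solutions, and put $f'(w)=e_-\,\Gamma(w)\in O_\sigma$. Whenever $f(w)\,\bar b=p(w)$, we have $f'(w)\,\bar b=p(w)$. Hence $f'(w)\ge f(w)$ if $p(w)=\top$, and $f'(w)\le f(w)$ if $p(w)=\bot$.

We know that $e_+\,\Gamma(w)\,f(w)=p(w)$. In both cases, monotonicity gives $e_+\,\Gamma(w)\,f'(w)=p(w)$. So $\lambda\bar x.\,e_+\,\bar x\,(e_-\,\bar x)$ solves $Q$. ∎

### 3.2. The limit

Let $a$ have type $\sigma_1\to\dots\to\sigma_k\to o$. Define $Q_0$ by taking $W_0=O_{\sigma_1}\times\dots\times O_{\sigma_k}$, $p_0(\bar b)=a\,\bar b$, and the $k$ projections as $\Gamma_0$. A solution would be equal to $a$, so there is none.

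Given an unsolvable problem $Q_n=(W_n,p_n,\Gamma_n)$ and a typed map $f_n$ on $W_n$, let $Q_{n+1}$ be an unsolvable problem among $Q_n+f_n$ and $Q_n-f_n$. Lemma 5 provides one, and it comes with a map $W_{n+1}\to W_n$.

Each $W_m$ carries only countably many typed maps. By dovetailing, we choose the $f_n$ so that every typed map on every $W_m$ has its pullback to $W_n$ equal to $f_n$ for some $n\ge m$.

Let $X$ be the inverse limit of the $W_n$, which is a Stone space. Let $p$ be the common pullback of the $p_n$, and let $\Gamma$ be the set of pullbacks to $X$ of all members of all the $\Gamma_n$. Compactness gives two facts:

- every continuous map $X\to O_\sigma$ factors through some $W_n$;
- the image of $X$ in $W_n$ equals the image of $W_m$ for all large $m$.

**Proposition 6.** *For every $\sigma$, the relation $R_\sigma$ of $(X,p)$ consists of the members of $\Gamma$ of type $\sigma$. Moreover, $(X,p)$ preserves every member of $C$ and does not preserve $a$.*

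*Proof.* We first establish two properties.

(i) *There is no $e$ definable from $C$ such that $e\,\bar g=p$ for a list $\bar g$ of members of $\Gamma$.* Otherwise, all members of $\bar g$ come from a single $\Gamma_n$. The equation holds on the image of $X$ in $W_n$, hence on $W_m$ for large $m$. After permuting, identifying and adding arguments, $e$ yields a solution of $Q_m$.

(ii) *For each $f\in O_\sigma^X$, either $f\in\Gamma$, or $f\,\bar g=p$ for a list $\bar g$ of members of $\Gamma$.* Indeed, $f$ is the pullback of some $f_n$. The first alternative holds if $Q_{n+1}=Q_n+f_n$. The second holds if $Q_{n+1}=Q_n-f_n$, with $\bar g$ the new projections.

The two alternatives exclude each other, by (i) with $e=\lambda x\bar y.\,x\,\bar y$. So $\Gamma$ satisfies the recursion (1), and it coincides with $R$ by induction on types.

By (1) and (i), every member of $C$ is preserved. Finally, $a$ sends the pullbacks of the members of $\Gamma_0$ to $p$, so $a$ is not preserved. ∎

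## 4. Definability is decidable

A map $f\in O_\sigma^X$ is coded by the family $(f^{-1}(b))_{b\in O_\sigma}$, which is a finite partition of unity in $O^X$. Being such a partition is expressed by a quantifier-free formula $\mathrm{Part}_\sigma$. On codes, application is given by Boolean terms:
$$(\bar z\cdot\bar y)_c=\bigvee_{u(b)=c}z_u\wedge y_b .$$
Define formulas in the language of Boolean algebras by
$$\mathrm{Rel}_o(p,\bar z):\quad z_\top\ne p,$$
$$\mathrm{Rel}_{\sigma\to\tau}(p,\bar z):\quad\forall\bar y\,\bigl(\mathrm{Part}_\sigma(\bar y)\to\mathrm{Rel}_\sigma(p,\bar y)\to\mathrm{Rel}_\tau(p,\bar z\cdot\bar y)\bigr).$$
These formulas define the relations $R_\sigma$. Substituting the code of a constant map $a$, which consists of zeros and a single one, gives a formula $\mathrm{Inv}_a(p)$. It holds in $O^X$ exactly when $(X,p)$ preserves $a$.

By Section 3 and Stone's theorem, $a$ is definable from $c_1,\dots,c_n$ if and only if the sentence
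$$\forall p\,\bigl(\mathrm{Inv}_{c_1}(p)\to\dots\to\mathrm{Inv}_{c_n}(p)\to\mathrm{Inv}_a(p)\bigr)$$
holds in all Boolean algebras, the trivial one included. The sentence is computable from the data, so Tarski's theorem applies. Theorem 3 is proved.

## 5. Every spectrum is closed under substitution

### 5.1. The relations that preserve unary PCF

**Lemma 7.** *The signed spaces that preserve $U$ are exactly the spaces $Y^+$.*

*Proof.* Preserving $\bot$ means having a positive point, and preserving $\top$ means having a negative point.

Suppose there is exactly one negative point. Then $g\wedge h=p$ forces $g=p$ or $h=p$, so $\wedge$ is preserved.

Suppose there are at least two. Split the negative part into non-empty clopen sets $N_1$ and $N_2$, and let $g_i$ be $\bot$ exactly on $N_i$. Then $g_1,g_2\ne p$, but $g_1\wedge g_2=p$. ∎

Together with Theorem 3, this gives:

**Corollary 8.** *An element $a$ is definable from $U\cup C$ if and only if $\mathrm{Sp}(C)\subseteq\mathrm{Sp}(a)$.*

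For Theorem 4, it remains to identify the classes that occur as spectra.

Let $Y$ be a non-empty Stone space. We define maps $m_Y:O_\sigma^Y\to O_\sigma$ by induction on $\sigma=\sigma_1\to\dots\to\sigma_k\to o$. Put $m_Y(f)\,b_1\dots b_k=\top$ if and only if there are $g_j\in O_{\sigma_j}^Y$ such that
$$m_Y(g_j)\le b_j\ \text{ for all }j,\qquad f\,g_1\dots g_k=\top\ \text{ everywhere on }Y.$$
We call such a list $\bar g$ a *witness*. The value $m_Y(f)\,\bar b$ is monotone in both $f$ and $\bar b$. If $Y$ is a point, then $m_Y$ is the identity, by induction on types.

Write a map on $Y^+$ as a pair $(f,c)$, where $c$ is its value at $*$.

**Lemma 9.** *In $Y^+$, we have $(f,c)\in R_\sigma$ if and only if $m_Y(f)\le c$. In particular, $\mathrm{Sp}(a)=\{Y;\ m_Y(a)\le a\}$, and this class is finitely axiomatisable.*

*Proof.* By (1), the pair $(f,c)$ is outside $R_\sigma$ exactly when there are pairs $(g_j,b_j)\in R_{\sigma_j}$ with $f\,\bar g=\top$ everywhere and $c\,\bar b=\bot$. By induction, this says that $m_Y(f)\,\bar b=\top$ and $c\,\bar b=\bot$ for some $\bar b$.

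Thus $m_Y(f)\le c$ says that none of the finitely many $\bar b$ with $c\,\bar b=\bot$ has a witness. With the coding of Section 4, and by induction on types, this is a first-order condition on $f$ in $O^Y$. ∎

### 5.2. Composition

Let $T=\bigsqcup_i Y_i\times Z_i$, where the $Y_i$ form a finite clopen partition of $Y$ and the $Z_i$ are non-empty. For $f\in O_\sigma^T$ and $y\in Y_i$, write $f_y=f(y,-)\in O_\sigma^{Z_i}$. Since $Z_i$ is compact, $f_y$ is locally constant in $y$. We can therefore define $\tilde f\in O_\sigma^Y$ by
$$\tilde f(y)=m_{Z_i}(f_y)\qquad(y\in Y_i).$$

**Proposition 10.** *For all $f\in O_\sigma^T$, we have $m_T(f)=m_Y(\tilde f)$.*

**Corollary 11.** *Every spectrum is axiomatisable and closed under substitution.*

*Proof.* Both properties pass to intersections, so consider $\mathrm{Sp}(a)$. By Lemma 9, it is axiomatisable and contains the one-point space. If it contains $Y$ and the $Z_i$, then $\tilde a\le a$ pointwise. Hence $m_T(a)=m_Y(\tilde a)\le m_Y(a)\le a$. ∎

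*Proof of Proposition 10.* We use induction on $\sigma$.

Suppose that $\bar g$ witnesses $m_T(f)\,\bar b=\top$. For each $y$, the maps $(g_j)_y$ witness that $\tilde f(y)\,\tilde g_1(y)\dots\tilde g_k(y)=\top$. By induction, $m_Y(\tilde g_j)=m_T(g_j)\le b_j$. So the $\tilde g_j$ witness $m_Y(\tilde f)\,\bar b=\top$.

Conversely, suppose that $\bar h$ witnesses $m_Y(\tilde f)\,\bar b=\top$. For $y\in Y_i$, choose a witness $(g_{j,y})_j$ of $m_{Z_i}(f_y)\,\bar h(y)=\top$, depending only on the triple $(i,f_y,\bar h(y))$. This triple is locally constant in $y$, so $g_j(y,z)=g_{j,y}(z)$ defines continuous maps on $T$.

We have $f\,\bar g=\top$ everywhere, and $\tilde g_j\le h_j$. By induction, $m_T(g_j)=m_Y(\tilde g_j)\le m_Y(h_j)\le b_j$. So $\bar g$ witnesses $m_T(f)\,\bar b=\top$. ∎

## 6. Every axiomatisable class closed under substitution is a spectrum

### 6.1. Representing formulas

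The next lemma is a signed version of Geoffroy's interpretation of formulas [4, Section 6].

**Lemma 12.** *For every formula $A(z_1,\dots,z_n)$ in the language of Boolean algebras, there are a type $\sigma$ and a function $F_A:O\times O^n\to O_\sigma$, not necessarily monotone, with the following property. For all signed spaces $(X,p)$ and all $\bar z$ in $O^X$,*
$$O^X\models A(\bar z)\iff\bigl(x\mapsto F_A(p(x),\bar z(x))\bigr)\in R_\sigma .$$

**Corollary 13.** *For every sentence $A$, there are elements $a^+$ and $a^-$ of the same type such that, for all non-empty $Y$, we have $O^Y\models A$ if and only if $m_Y(a^+)\le a^-$.*

*Proof.* Let $A'(z)$ be the relativisation of $A$ to the algebra of elements below $z$. Put $a^+=F_{A'}(\top,\top)$ and $a^-=F_{A'}(\bot,\bot)$. Apply Lemma 12 to $Y^+$ with $z=p$, and then Lemma 9. ∎

*Proof of Lemma 12.* Let $\le_\top$ be the order $\le$, and let $\le_\bot$ be its reverse. Thus $q$ is the $\le_q$-greatest element of $O$. Write $f\sqsubseteq f'$ if $f(x)\le_{p(x)}f'(x)$ for all $x$. In that case $f\,\bar g=p$ implies $f'\,\bar g=p$, so each $R_\sigma$ is downward closed for $\sqsubseteq$.

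We may assume that formulas are built from $s\ne s'$ using $\to$ and $\forall$. We argue by induction, and write $f_A$ for the map on $X$ in the statement.

*Non-equations.* Take $\sigma=o$. Let $F(q,\bar z)$ be $q$ if $s(\bar z)=s'(\bar z)$ in $O$, and the other element of $O$ otherwise. The resulting map equals $p$ exactly when $s(\bar z)=s'(\bar z)$ in $O^X$.

*Implications.* Let $F_{A\to B}(q,\bar z)$ send $u$ to $F_B(q,\bar z)$ if $F_A(q,\bar z)\le_q u$, and to the $\le_q$-least element otherwise. This function of $u$ is monotone for $\le_q$, hence for $\le$.

We have $f_{A\to B}\,f_A=f_B$. So if $f_A\in R$ and $f_B\notin R$, then $f_{A\to B}\notin R$. Conversely, suppose that $f_{A\to B}\,u\,\bar g=p$ with $u$ and $\bar g$ in $R$. The first clause of the definition must then apply at every point. Hence $f_A\sqsubseteq u$ and $f_B\,\bar g=p$, which gives $f_A\in R$ and $f_B\notin R$.

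*Quantifiers.* Let $F_{\forall yA}(q,\bar z)$ be the $\le_q$-join of $F_A(q,\bar z,\bot)$ and $F_A(q,\bar z,\top)$. If $f_{\forall yA}\in R$, then downward closure gives $A(\bar z,y)$ for every $y\in O^X$.

Conversely, suppose that $f_{\forall yA}\,\bar g=p$ with $\bar g$ in $R$. Joins are pointwise, so for each $x$ there is a least $y(x)\in O$ such that
$$F_A(p(x),\bar z(x),y(x))\,\bar g(x)=p(x).$$
The map $y$ is continuous, and $A(\bar z,y)$ fails by the induction hypothesis. ∎

### 6.2. From a pair to a single element

**Proposition 14.** *Let $\mathcal K$ be closed under substitution, and let $A$ be a sentence that holds in $O^Y$ for all $Y\in\mathcal K$. There is an element $a$ such that*
$$\mathcal K\subseteq\mathrm{Sp}(a)\subseteq\{Y;\ O^Y\models A\}.$$

*Proof.* Take $a^+$ and $a^-$ from Corollary 13, and put
$$a=\bigvee_{Z\in\mathcal K}m_Z(a^+).$$
The lattice is finite, so this is already the join over finitely many spaces $Z_1,\dots,Z_n\in\mathcal K$.

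We have $a^+\le a$ because $\mathcal K$ contains the one-point space, and $a\le a^-$ because $A$ holds throughout $\mathcal K$. If $Y\in\mathrm{Sp}(a)$, then
$$m_Y(a^+)\le m_Y(a)\le a\le a^-,$$
so $O^Y\models A$.

Now let $Y\in\mathcal K$, and let $\bar g$ witness $m_Y(a)\,\bar b=\top$. For each $y$, there is a least $i$ with $m_{Z_i}(a^+)\,\bar g(y)=\top$. This defines a clopen partition $(Y_i)$ of $Y$, and the space $T=\bigsqcup_iY_i\times Z_i$ belongs to $\mathcal K$.

Let $f$ be the constant map $a^+$ on $T$. Then $\tilde f$ equals $m_{Z_i}(a^+)$ on $Y_i$, so $\bar g$ witnesses $m_Y(\tilde f)\,\bar b=\top$. By Proposition 10, $m_T(a^+)\,\bar b=\top$, and therefore $a\,\bar b=\top$. Thus $m_Y(a)\le a$. ∎

If $\mathcal K$ is axiomatisable and closed under substitution, apply Proposition 14 to each axiom. The resulting elements generate an extension whose spectrum is $\mathcal K$. If there is a single axiom, one element suffices. Together with Corollaries 8 and 11 and Lemma 9, this proves Theorem 4.

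### 6.3. Some consequences

**Corollary 15.**

1. *Every finite poset embeds in the degrees, and there is an infinite increasing chain of degrees.*
2. *There is a minimal non-zero degree, and a maximal degree among those strictly below the greatest one.*
3. *The greatest degree, which is that of $\vee$, is the join of two strictly smaller degrees.*
4. *Theorem 3 fails if only finite signed spaces are allowed.*

*Proof.* Let $S$ be a cofinite additive submonoid of $\mathbb N$. Let $\mathcal K_S$ consist of the infinite spaces and the finite spaces $Y$ with $|Y|-1\in S$. This class omits finitely many finite spaces, so it is finitely axiomatisable. It is closed under substitution, because a finite composite $T$ satisfies
$$|T|-1=(|Y|-1)+\sum_{Y_i\ne\emptyset}|Y_i|\,(|Z_i|-1).$$
The monoids $\{0\}\cup I\cup[2n,\infty)$, for $I\subseteq[n,2n)$, give (1). The monoid $\mathbb N\setminus\{1\}$ gives a class that omits a single space, hence a minimal non-zero degree.

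If $Y$ has at least two points, then two complementary proper clopen sets witness $m_Y(\vee)\,\bot\,\bot=\top$. So $\mathrm{Sp}(\vee)$ contains only the one-point space, and $\vee$ has the greatest degree.

Let $\mathcal A$ be the class of spaces whose isolated points are dense. Let $\mathcal P$ consist of the one-point space and the spaces without isolated points. Both classes are finitely axiomatisable and closed under substitution. Their intersection is $\mathrm{Sp}(\vee)$, which gives (3).

The theory of non-trivial atomless Boolean algebras is complete, so no axiomatisable class lies strictly between $\mathrm{Sp}(\vee)$ and $\mathcal P$. This finishes (2). Finally, $\mathcal A$ contains every non-empty finite space but not the Cantor space, which gives (4) with $C=U$. ∎

## 7. Application: sequentialisation in $D_\infty$

### 7.1. The model

Let $\tau_0=o$, $\tau_{n+1}=\tau_n\to\tau_n$ and $D_n=O_{\tau_n}$. The model $D=D_\infty$ is the limit of the $D_n$ along the embedding-projection pairs
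$$\varphi_0=\lambda xy.\,x,\qquad\psi_0=\lambda f.\,f\bot,$$
$$\varphi_{n+1}f=\varphi_n\circ f\circ\psi_n,\qquad\psi_{n+1}f=\psi_n\circ f\circ\varphi_n .$$
All these maps are definable from $\bot$. We regard $D_n$ as a subset of $D$, and write $\alpha_{[n]}$ for the projection of $\alpha$ to $D_n$.

We use the following standard facts [2, Chapters 18 and 19]:

- $D\cong[D\to D]$, and $\alpha=\bigvee_n\alpha_{[n]}$;
- $\alpha_{[n+1]}(x)=(\alpha x)_{[n]}$ for $x\in D_n$;
- $f\alpha=f(\alpha_{[n]})$ for $f\in D_{n+1}$, and $c\,\alpha=c$ for $c\in D_0$;
- $\Omega$ denotes $\bot$, and $\mathbf Y$ computes least fixed points.

For a sequence $\pi=(\pi_1,\pi_2,\dots)$ in $D$, put $\alpha\star\pi=\bigvee_n(\alpha\,\pi_1\dots\pi_n)_{[0]}$. This identifies $D$ with the lattice of continuous maps $D^{\mathbb N}\to O$, and $\alpha\beta\star\pi=\alpha\star\beta\cdot\pi$ [19]. Writing $\beta^\infty$ for a constant sequence, the facts above give
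$$\alpha_{[n]}\,x_1\dots x_n=\alpha\star x_1\cdots x_n\cdot\bot^\infty,\qquad a\star\pi=a\,(\pi_1)_{[n-1]}\dots(\pi_n)_{[0]},\tag{2}$$
for $x_i\in D_{n-i}$ and $a\in D_n$.

The $\lambda_c$-calculus adds to the λ-calculus the instruction $\mathsf{cc}$ and a constant $k_\pi$ for each finite stack $\pi$ of closed terms. The empty stack $\omega$ denotes $\bot^\infty$, any inert instructions denote $\bot$, and
$$\mathsf{cc}\star\alpha\cdot\pi=\alpha\star k_\pi\cdot\pi,\qquad k_\pi\star\alpha\cdot\pi'=\alpha\star\pi .$$

**Remark.** The clause for $k_\pi$ printed in [4, Section 6] keeps the current stack $\pi'$. We use the clause of [19], which discards it, as the machine rule for $k_\pi$ requires.

For infinite elements, we also use an instruction $\rho$ such that
$$\rho\star\alpha\cdot\beta\cdot\pi=\alpha\star\beta^\infty .$$
It is sequential: its equation is a deterministic rule for a Krivine machine whose stacks may end in a cycle. Terms that may contain $\rho$ are called $\lambda_{c\rho}$-terms.

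An element $\alpha$ is *computable* if $\{(n,a);\ a\in D_n,\ a\le\alpha\}$ is recursively enumerable.

**Theorem 16.** *For $a\in D_n$, the following conditions are equivalent, and they are decidable uniformly in $n$:*

1. *$a$ is the denotation of a closed $\lambda_c$-term;*
2. *$a=[\![t]\!]_{[n]}$ for a closed pure λ-term $t$;*
3. *$a$ is definable from $\bot$ in the monotone hierarchy;*
4. *every signed space with a positive point preserves $a$.*

**Theorem 17.** *An element of $D_\infty$ is the denotation of a closed $\lambda_{c\rho}$-term if and only if it is computable and all its projections satisfy the conditions of Theorem 16.*

### 7.2. Finite elements

**Lemma 18.** *For every closed $\lambda_{c\rho}$-term $t$, the element $[\![t]\!]$ is computable, and all its projections are definable from $\bot$.*

*Proof.* For a continuous map $F:D^k\to D$, let $F_n:D_n^k\to D_n$ be $\bar x\mapsto F(\bar x)_{[n]}$. Call $F$ *tame* if every $F_n$ is definable from $\bot$. It suffices to check this for large $n$, since $F_n$ is obtained from $F_{n+1}$ using $\varphi_n$ and $\psi_n$.

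Coordinate maps are tame. So is application, whose $n$-th component is $(x,y)\mapsto\varphi_n(x)(y)$.

Tame maps compose. By continuity and finiteness, for each $n$ there is an $m\ge n$ such that $F(\bar G(\bar x))_{[n]}=F_m(\bar G_m(\bar x))_{[n]}$ for all $\bar x$ in $D_n$.

Abstraction preserves tameness, because for $\bar x$ in $D_{n+1}$,
$$(\lambda y.\,F(\bar x,y))_{[n+1]}=\lambda y.\,\psi_n(F_{n+1}(\bar x,\varphi_ny)).$$

For the constants, let $n\ge2$ and $x_i\in D_{n-i}$. By (2),
$$\rho_{[n+1]}\,x_0\dots x_n=x_0\,(x_1)_{[n-1]}\dots(x_1)_{[0]},$$
$$\mathsf{cc}_{[n+1]}\,x_0\dots x_n=x_0\,\kappa\,(x_1)_{[n-2]}\dots(x_{n-1})_{[0]},$$
where $\kappa=\lambda y_1\dots y_{n-1}.\,y_1\,(x_1)_{[n-3]}\dots(x_{n-2})_{[0]}$. So $\rho$ and $\mathsf{cc}$ are tame. The constant $k_{t_1\cdots t_m\cdot\omega}$ has the same denotation as $\lambda y.\,\rho\,(y\,t_1\dots t_m)\,\Omega$. By induction, every term is tame.

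By (2), the projections of $\mathbf K$, $\mathbf S$, $\mathsf{cc}$ and $\rho$ can be computed. Application preserves computability: a finite element is below $\alpha\beta$ exactly when it is below $fb$ for some finite $f\le\alpha$ and $b\le\beta$. ∎

For the converse, we embed the typed hierarchy in $D$, with a parameter $e\in O$. Define $i^e_\sigma:O_\sigma\to D$ and $j^e_\sigma:D\to O_\sigma$ by
$$i^e_o(c)=c,\qquad j^e_o(\alpha)=\alpha\star e^\infty,$$
$$i^e_{\sigma\to\tau}(f)\,\beta=i^e_\tau(f(j^e_\sigma\beta)),\qquad j^e_{\sigma\to\tau}(\alpha)(b)=j^e_\tau(\alpha\,(i^e_\sigma b)).$$
By induction, these maps are monotone in $e$, and $j^e_\sigma\circ i^e_\sigma$ is the identity. The maps $i^\bot_{\tau_n}$ and $j^\bot_{\tau_n}$ are the inclusion of $D_n$ and the projection onto it.

Define terms
$$r_o=\lambda ex.\,\rho\,x\,e,\qquad r_{\sigma\to\tau}=\lambda efx.\,r_\tau\,e\,(f\,(r_\sigma\,e\,x)).$$
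Then $[\![r_\sigma]\!]\,e\,\alpha=i^e_\sigma(j^e_\sigma\alpha)$ for $e\in O$. When $e=\bot$, we may replace $\rho\,x\,e$ with $k_\omega\,x$. In particular, the projection onto $D_n$ is represented by a $\lambda_c$-term.

For a typed term $t$, we write $t$ for its value in the monotone hierarchy, and $[\![t]\!]$ for the value in $D$ of the underlying untyped term.

**Lemma 19.** *For every closed pure term $t$ of type $\sigma$, we have $j^e_\sigma[\![t]\!]=t$.*

*Proof.* Both interpretations respect $\beta\eta$-conversion, so we use induction on long normal forms. We allow free variables, giving a variable the value $i^e(b)$ in $D$ when it has the value $b$ in the hierarchy. The abstraction case is the definition of $j^e_{\sigma\to\tau}$. A body $y\,u_1\dots u_m$, where $y$ has the value $b$, denotes
$$i^e(b)\,[\![u_1]\!]\dots[\![u_m]\!]=i^e_o\bigl(b\,(j^e[\![u_1]\!])\dots(j^e[\![u_m]\!])\bigr),$$
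and the induction hypothesis applies. ∎

*Proof of Theorem 16.* Theorem 3 gives the equivalence of (3) and (4), and their decidability. Each of (1) and (2) implies (3), by Lemma 18.

If (3) holds, write $a=t\bot$ with $t$ pure of type $o\to\tau_n$. Lemma 19 gives $a=[\![t\,\Omega]\!]_{[n]}$, which is (2). Applying the $\lambda_c$-term for the projection onto $D_n$ gives (1). ∎

### 7.3. Infinite elements

To define a limit, we must combine terms for its approximations without running them in parallel. The next lemma makes this possible: replacing $\bot$ with $\top$ turns any lower approximation into an upper one.

**Lemma 20.** *Suppose that all projections of $\alpha$ are definable from $\bot$. Let $t$ be a closed pure term of type $o\to\tau_n$ with $t\bot\le\alpha$. Then $\alpha\le i^\top_{\tau_n}(t\top)$.*

*Proof.* Exchanging $\bot$ and $\top$ extends to an order-reversing involution of each $O_\sigma$, given by $f^*(b)=f(b^*)^*$. It commutes with application and fixes $\mathbf K$ and $\mathbf S$. So for closed pure terms $u,v$ of type $o\to\sigma$,
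$$v\bot\le u\bot\quad\Longrightarrow\quad u\top\le v\top.\tag{3}$$

Let $\varphi^e_l$ and $\psi^e_l$ be defined like $\varphi_l$ and $\psi_l$, with $e$ in place of $\bot$. They are given by pure terms in $e$, and
$$i^e_{\tau_l}=i^e_{\tau_{l+1}}\circ\varphi^e_l,\qquad j^e_{\tau_l}=\psi^e_l\circ j^e_{\tau_{l+1}}.$$
For $l=0$, these identities follow from $c\beta=c$ and $\beta e\star e^\infty=\beta\star e^\infty$. The induction step follows by unfolding the definitions.

Hence, for each $m\ge n$, there is a pure term $v$ of type $o\to\tau_m$ such that $i^e_{\tau_m}(ve)=i^e_{\tau_n}(te)$ for both values of $e$. Choose a pure term $u$ with $u\bot=\alpha_{[m]}$. Since $v\bot\le\alpha$, we have $v\bot\le u\bot$. By monotonicity in $e$ and (3),
$$\alpha_{[m]}=i^\bot_{\tau_m}(u\bot)\le i^\top_{\tau_m}(u\top)\le i^\top_{\tau_m}(v\top)=i^\top_{\tau_n}(t\top).$$
Take the supremum over $m$. ∎

*Proof of Theorem 17.* One direction is Lemma 18. For the other, let $\alpha$ satisfy the two conditions.

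Consider the pairs $(n,t)$, with $t$ closed and pure of type $o\to\tau_n$, such that $t\bot\le\alpha$. They form a non-empty recursively enumerable set. Let $(n_l,t_l)_{l\in\mathbb N}$ be a computable enumeration, and put $a_l^e=i^e_{\tau_{n_l}}(t_l\,e)$. By hypothesis and Lemma 20,
$$\bigvee_l a_l^\bot=\alpha,\qquad\alpha\le a_l^\top\ \text{ for all }l.$$

Let
$$G_l=\lambda x.\,\mathsf{cc}\,\bigl(\lambda k.\,r_{\tau_{n_l}}\,(kx)\,(t_l\,(kx))\bigr).$$
For any $\beta$ and $\pi$, the element $k_\pi\beta$ is the constant $e=\beta\star\pi\in D_0$. By Lemma 19,
$$[\![G_l]\!]\,\beta\star\pi=a_l^{e}\star\pi .$$
Put $\beta_N=[\![G_0(G_1(\dots(G_{N-1}\,\Omega)\dots))]\!]$, and fix $\pi$.

- If $\alpha\star\pi=\bot$, then every $a_l^\bot\star\pi$ is $\bot$. Working outwards from $\Omega$ gives $\beta_N\star\pi=\bot$.
- If $\alpha\star\pi=\top$, choose $l$ with $a_l^\bot\star\pi=\top$. For $N>l$, the subterm headed by $G_l$ has the value $\top$ at $\pi$. Each enclosing $G_h$ keeps this value, because $a_h^\top\ge\alpha$. So $\beta_N\star\pi=\top$.

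Thus $\alpha=\bigvee_N\beta_N$.

Abstracting the two constants gives $G_l=_\beta M_l\,\mathsf{cc}\,\rho$ for a computable sequence of closed pure terms $M_l$. By Kleene's enumeration theorem [2, Chapter 8], there is a closed pure term $M$ with $M\,\underline l=_\beta M_l$ for every numeral $\underline l$. The term
$$\mathbf Y\,\bigl(\lambda hl.\,M\,l\,\mathsf{cc}\,\rho\,(h\,(\mathsf{succ}\,l))\bigr)\,\underline0$$
denotes $\bigvee_N\beta_N=\alpha$. ∎

## 8. Application: sequentialisation in the lazy model

We now consider a model that is not built from continuations: the canonical solution of $E\cong[E\to E]_\bot$ [1]. It interprets the lazy λ-calculus with the convergence test $\mathsf C$, where $\mathsf C\bot=\bot$ and $\mathsf C\alpha=[\![\lambda x.\,x]\!]$ for $\alpha\ne\bot$.

**Theorem 21.** *Given compact elements $a,c_1,\dots,c_k$ of $E$, it is decidable whether $a=[\![t]\!]\,c_1\dots c_k$ for some closed $\lambda\mathsf C$-term $t$. The resulting poset of degrees of compact elements is isomorphic to the poset of degrees of unary PCF.*

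### 8.1. Lifted types

Add a type former $\sigma\Rightarrow\tau$, interpreted by $O_{\sigma\to\tau}$ with a new least element. Let $L$ consist of $U$ and the following maps, at all types:

- the inclusion $\mathsf{up}:(\sigma\to\tau)\to(\sigma\Rightarrow\tau)$, and its strict left inverse $\mathsf{down}$;
- the map $\mathsf{test}:(\sigma\Rightarrow\tau)\to o$, which sends only $\bot$ to $\bot$;
- the map $\mathsf{guard}:o\to\sigma\to\sigma$, with $\mathsf{guard}\,\top\,x=x$ and $\mathsf{guard}\,\bot\,x=\bot$.

Definability has the same meaning as before, with the types $\sigma\Rightarrow\tau$ treated as atoms.

**Lemma 22.** *From a lifted type $\sigma$, one can compute a simple type $\sigma'$ and maps $\mathsf{in}:O_\sigma\to O_{\sigma'}$ and $\mathsf{out}:O_{\sigma'}\to O_\sigma$, definable from $L$, with $\mathsf{out}\circ\mathsf{in}=\mathrm{id}$. They are identities when $\sigma$ is simple. An element $a$ is definable from $L\cup C$ if and only if $\mathsf{in}(a)$ is definable from $U\cup\mathsf{in}(C)$ in the simple hierarchy.*

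*Proof.* At $o$, take identities. At arrow types, put $(\sigma\to\tau)'=\sigma'\to\tau'$, with $\mathsf{in}(f)=\mathsf{in}\circ f\circ\mathsf{out}$ and $\mathsf{out}(F)=\mathsf{out}\circ F\circ\mathsf{in}$.

Put $(\sigma\Rightarrow\tau)'=(o\to o)\to(\sigma\to\tau)'$. Writing $\delta F=F\,(\lambda y.\top)\,\bot\dots\bot\in O$, set
$$\mathsf{in}(z)=\lambda s\bar x.\ \mathsf{test}\,z\wedge s\,(\mathsf{in}(\mathsf{down}\,z)\,\bar x),$$
$$\mathsf{out}(F)=\mathsf{guard}\,(\delta F)\,(\mathsf{up}(\mathsf{out}(F\,\mathrm{id}))).$$
By induction, $\mathsf{out}\circ\mathsf{in}=\mathrm{id}$ and $\mathsf{in}(\bot)=\bot$. The "if" direction follows by applying $\mathsf{out}$.

The map $r=\mathsf{in}\circ\mathsf{out}$ is definable from $U$, again by induction. At $\sigma\Rightarrow\tau$, it sends $F$ to $\lambda s\bar x.\,\delta F\wedge s\,(r(F\,\mathrm{id})\,\bar x)$.

We also have $\mathsf{in}(fa)=\mathsf{in}(f)\,\mathsf{in}(a)$. For the "only if" direction, it therefore suffices to write each generator as $\mathsf{out}(F)$ with $F$ definable from $U$, since its image under $\mathsf{in}$ is then $r(F)$. For $\mathbf K$, $\mathbf S$ and the members of $U$, take their simply typed counterparts. For $\mathsf{up}$, $\mathsf{down}$, $\mathsf{test}$ and $\mathsf{guard}$, take respectively
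$$\lambda ys\bar x.\,s\,(y\bar x),\qquad\lambda F.\,F\,\mathrm{id},\qquad\delta,\qquad\lambda cy\bar x.\,c\wedge y\bar x.\qquad∎$$

### 8.2. Proof of Theorem 21

Let $\ell_0=o$, $\ell_{n+1}=\ell_n\Rightarrow\ell_n$ and $E_n=O_{\ell_n}$. The model $E$ is the limit of the $E_n$, and its compact elements are their members. The first embedding-projection pair is $\varphi_0c=\mathsf{guard}\,c\,(\mathsf{up}\,\bot)$ and $\psi_0=\mathsf{test}$. The later pairs fix $\bot$ and act under $\mathsf{up}$ as in Section 7.1. All of them are definable from $L$.

Choose $n$ with $a,\bar c$ in $E_n$. We claim that $a=[\![t]\!]\,\bar c$ for some $t$ exactly when $a$ is definable from $L\cup\{\bar c\}$.

For the forward direction, repeat the tameness argument of Lemma 18 with $L$ in place of $\{\bot\}$. The components of application, abstraction and the convergence test are now
$$\mathsf{down}(\varphi_nx)\,y,\qquad\mathsf{up}\bigl(\lambda y.\,\psi_n(F_{n+1}(\bar x,\varphi_ny))\bigr),\qquad\mathsf{guard}\;x_{[0]}\;[\![\lambda y.\,y]\!]_{[n]}.$$
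So the map $F(\bar x)=[\![t]\!]\,\bar x$ is tame, and $a=F_n(\bar c)$.

For the converse, define $i_\sigma:O_\sigma\to E$ and $j_\sigma:E\to O_\sigma$ as follows.

- At $o$, they are the inclusion of $E_0$ and the projection onto it.
- At $\sigma\to\tau$, $i(f)$ is the abstraction of $i_\tau\circ f\circ j_\sigma$, and $j(\alpha)(b)=j_\tau(\alpha\,(i_\sigma b))$.
- At $\sigma\Rightarrow\tau$, both are strict, $i(\mathsf{up}\,f)=i_{\sigma\to\tau}(f)$, and $j(\alpha)=\mathsf{up}(j_{\sigma\to\tau}\alpha)$ for $\alpha\ne\bot$.

Then $j$ is strict, $j\circ i=\mathrm{id}$, and $i(fb)=i(f)\,i(b)$. At $\ell_n$, these maps are the inclusion of $E_n$ and the projection onto it. In the three cases, $i\circ j$ is represented by the terms
$$s_o=\lambda x.\,\mathsf Cx\,(\lambda y.\Omega),\qquad s_{\sigma\to\tau}=\lambda fx.\,s_\tau(f(s_\sigma x)),\qquad s_{\sigma\Rightarrow\tau}=\lambda f.\,\mathsf Cf\,(s_{\sigma\to\tau}f).$$

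Each generator has the form $j[\![u]\!]$ for a closed term $u$. Take the untyped combinators for $\mathbf K$ and $\mathbf S$, and $\Omega$ for $\bot$. Take $\lambda x.\,x$ for $\top$, $\mathsf{up}$, $\mathsf{down}$ and $\mathsf{test}$, and $\lambda cx.\,\mathsf Cc\,x$ for $\mathsf{guard}$ and $\wedge$. The image of a generator under $i$ is therefore the denotation of $s_\sigma u$. Since $i$ commutes with application, the claim follows.

Decidability now follows from Lemma 22 and Theorem 3. Lemma 22 also shows that $\mathsf{in}$ induces an order embedding of the degrees of compact elements into the degrees of unary PCF.

This embedding is onto, because every simple type is a retract of $\ell_n$ for all large $n$, through maps definable from $L$. This is clear for $o$. If it holds for $\sigma$ and $\tau$, then $\sigma\to\tau$ is such a retract of $\ell_n\to\ell_n$, hence of $\ell_{n+1}$. ∎

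## 9. Concluding remarks

The argument depends on Lemma 5, which uses both monotonicity and the fact that there are only two ground values. Together, they let each constraint on an argument be expressed by further constraints of the same sign. Neither hypothesis can simply be dropped: definability is undecidable over the discrete two-point set [5], and relative definability is undecidable over the flat Booleans [11].

Two questions remain. Theorem 3 describes relative definability over any set of constants, but our description of the possible spectra uses the presence of a single negative point. Which classes of signed spaces arise when $\wedge$ is not available? And is there an intrinsic description of the infinite elements of $D_\infty$ that can be defined without $\rho$?
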